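\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\def\Im{\operatorname{Im}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\op}{\mathrm{op}}

\title{Statistical deconvolution of the free Fokker-Planck equation\\ by one integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the recovery of the initial density of the free Fokker-Planck equation from an $n\times n$ Dyson Brownian motion seen at a single time $t>0$. Ma\"ida, Nguyen, Pham Ngoc, Rivoirard and Tran built an estimator with bandwidth $h$ and Cauchy parameter $\gamma>2\sqrt t$, and proved that its integrated variance term is $O(e^{2\gamma/h}/n)$. We give a short, self-contained proof of their theorem. One Gaussian integration by parts yields an exact identity for the mean square error of a resolvent trace, and its remainder can be integrated along a horizontal line wherever the eigenvalues lie. The argument needs no tail assumption, has constants that stay bounded as $\gamma\downarrow2\sqrt t$, and gives the stronger bound $O\big(1/(nh)+e^{2\gamma/h}/n^2\big)$. The same estimator therefore attains faster rates when its bandwidth is tuned to this bound.
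\end{abstract}

AMS 2020: 62G05; 60B20; 46L54; 35R30

\section{Introduction}

\subsection{Motivations}
Recovering the initial state of a diffusion from a later state is a basic inverse problem. For the heat equation, it amounts to removing a Gaussian convolution. Its counterpart for particles with logarithmic repulsion concerns the free Fokker-Planck equation
\[
\partial_tp(t,x)=-\partial_x\Big(p(t,x)\ \mathrm{p.v.}\!\int_\R\frac{p(t,v)}{x-v}\dd v\Big).
\]
The solution started from $\mu_0(\mathrm dx)=p_0(x)\dd x$ is the density of the free convolution $\mu_t=\mu_0\boxplus\sigma_t$, where $\sigma_t$ is the centered semicircle law of variance $t$.

Arizmendi, Tarrago and Vargas \cite{ATV} showed that a free convolution can be undone by solving a fixed-point equation and then removing a classical Cauchy convolution. Write $G_\mu(z)=\int(z-\lambda)^{-1}\mu(\mathrm d\lambda)$. In the semicircular case, the equation takes the form
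\begin{equation}\label{eq:wfp}
w_{fp}(z)=z+tG_{\mu_t}\big(w_{fp}(z)\big),\qquad \Im z>2\sqrt t .
\end{equation}
Ma\"ida, Nguyen, Pham Ngoc, Rivoirard and Tran \cite{MNPRT} turned this into an estimator of $p_0$ and bounded its risk. The purpose of this paper is to simplify the proof of that bound.

\subsection{Observations}
The model is that of \cite{MNPRT}. The time $t>0$ is fixed, and one observes
\[
X=D+H .
\]
Here $D$ is diagonal, and its entries are i.i.d.\ variables $d_1,\dots,d_n$ of law $\mu_0$, arranged in increasing order. The matrix $H$, independent of $D$, is a Hermitian Brownian motion at time $t$. In other words, it is a centered Gaussian Hermitian matrix with
\begin{equation}\label{eq:cov}
\E[H_{kl}H_{pq}]=\frac tn\,\delta_{kq}\delta_{lp}.
\end{equation}
Replacing $\mu_t$ in \eqref{eq:wfp} by the empirical spectral measure of $X$ defines a function $\widehat w$, from which the estimator $\widehat p_{0,h}$ is built (Definition~\ref{def:est}).

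\subsection{Contributions}
The main theorem of \cite{MNPRT}, Theorem~4.2 there, states that the variance term $\E(\Sigma)$ in the risk of $\widehat p_{0,h}$ is at most $C_{var}e^{2\gamma/h}/n$ for $\gamma>2\sqrt t$. It assumes a tail bound on $\mu_0$, and its constant is allowed to diverge as $\gamma\downarrow2\sqrt t$. We prove in Theorem~\ref{thm:variance} that, for every $p_0$, $n$ and $h$,
\[
\E(\Sigma)\le C_K^2\Big(\frac4{nh}+\frac{128\,t}{\gamma^3}\,\frac{e^{2\gamma/h}}{n^2}\Big)\le\frac{34\,C_K^2}{\gamma}\,\frac{e^{2\gamma/h}}n ,
\]
where $C_K$ bounds the Fourier transform of the kernel. The rates of \cite[Corollary~4.3]{MNPRT} follow, and so do faster ones (Corollary~\ref{cor:rates}). We also recover \cite[Proposition~1.1]{MNPRT}, without its logarithmic moment condition.

\begin{proposition}\label{prop:consistency}
For any $\mu_0$, the following hold.\\
(i) Almost surely, $\widehat w\to w_{fp}$ as $n\to\infty$, uniformly on $\{\Im z>\gamma\}$ for every $\gamma>2\sqrt t$, and hence at every point of $\{\Im z>2\sqrt t\}$.\\
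(ii) If $n\ge1$ and $\Im z>2\sqrt t$, then $n\,\E|\widehat w(z)-w_{fp}(z)|^2\le5t$.
\end{proposition}

The proof in \cite{MNPRT} splits the error on the Cauchy transform into a conditional fluctuation, a bias with respect to a random free convolution, and the fluctuation of that free convolution. The first two are treated with Schur complements, martingales and approximate subordination, following Dallaporta and F\'evrier \cite{DF}. Their bounds are not integrable in the real part of $z$. The passage to the integrated risk then uses a truncation, a deviation bound for the norm of $H$, Weyl's inequalities and fourth moment estimates.

We instead condition on $D$ and evaluate the resolvent of $X$ at the explicit point $z+tG_D(z)$, where $G_D$ is the Cauchy transform of the spectral measure of $D$. At this point the mean square error satisfies the identity \eqref{eq:identity}, which controls bias and fluctuation together. Its remainder is integrated using only
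\[
\int_\R\frac{\mathrm dx}{(x-\lambda)^2+y^2}=\frac\pi y .
\]
The proof of Theorem~\ref{thm:variance} thus involves no free convolution, no concentration or Poincar\'e inequality, and no localization of eigenvalues.

Several ingredients come from earlier work. The estimator and the Lipschitz comparison of fixed points in Step~3 of Section~\ref{sec:key} are taken from \cite{MNPRT}. The map $z\mapsto z+tG_\mu(z)$ is the inverse subordination map studied by Biane \cite{Biane}. It describes the characteristics of the complex Burgers equation, which Huang and Landon \cite{HL} and von Soosten and Warzel \cite{vSW} exploit through stochastic calculus. Integration by parts for resolvents is a classical tool, see Khorunzhy, Khoruzhenko and Pastur \cite{KKP}. Applying it to a moment of the error, so that this moment bounds itself, is the strategy of He, Knowles and Rosenthal \cite{HKR} and of the works on local laws that they build on. Identity \eqref{eq:identity} is an elementary instance of it. Finally, the closest result to our $n^{-2}$ term is due to Tarrago \cite{Tarrago}. For a deterministic signal and general unitarily invariant noise, he bounds the integrated squared error of the fixed-point step by $O(n^{-2})$. His proof uses integration formulas and concentration on the unitary group, and his constants involve moments of the signal up to order six. The present setting, where $\mu_0$ may have no moments, calls for a bound that is uniform in $D$.

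\subsection{Overview of the paper}
Section~\ref{sec:deconv} recalls the estimator. Section~\ref{sec:sub} proves the key estimate and deduces Proposition~\ref{prop:consistency}. Section~\ref{sec:mise} treats the risk. The proof of the main theorem consists of Sections~\ref{sec:deconv}, \ref{sec:key} and~\ref{sec:proof}.

\paragraph*{Notations:} We set $\C_\gamma=\{z:\Im z>\gamma\}$ and $f^\star(\xi)=\int f(x)e^{ix\xi}\dd x$. The norm of $L^2(\R)$ is $\|\cdot\|$, the operator norm is $\|\cdot\|_\op$, and $\tr=\frac1n\mathrm{Tr}$ is the \emph{normalized} trace. For a Hermitian matrix $A$ with eigenvalues $\lambda_1,\dots,\lambda_n$, let
\[
G_A(z)=\tr(z-A)^{-1}=\frac1n\sum_{j=1}^n\frac1{z-\lambda_j},\qquad S_A(z)=\frac1n\sum_{j=1}^n\frac1{|z-\lambda_j|^2}.
\]
Whatever $A$ is, we have for $y>0$
\begin{equation}\label{eq:S}
S_A(x+iy)\le\frac1{y^2},\qquad\int_\R S_A(x+iy)\dd x=\frac\pi y .
\end{equation}

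\section{Free deconvolution by a fixed point}\label{sec:deconv}

\subsection{The fixed-point equation}
For a probability measure $\mu$ on $\R$ and $u,v\in\C_0$, the definition of $G_\mu$ gives
\begin{equation}\label{eq:lip}
|G_\mu(u)|\le\frac1{\Im u},\qquad|G_\mu(u)-G_\mu(v)|\le\frac{|u-v|}{\Im u\,\Im v}.
\end{equation}

\begin{lem}\label{lem:fixed}
For $z\in\C_{2\sqrt t}$, the equation $u=z+tG_\mu(u)$ has exactly one solution with $\Im u\ge\frac12\Im z$. It is analytic in $z$ and satisfies $|u-z|\le\frac12\Im z$.
\end{lem}

\begin{proof}
Let $y=\Im z$. On the closed half-plane $\{\Im u\ge y/2\}$, \eqref{eq:lip} gives $|tG_\mu(u)|\le2t/y<y/2$. Hence $u\mapsto z+tG_\mu(u)$ maps this half-plane into itself, with Lipschitz constant $4t/y^2<1$, and Banach's theorem applies. The iterates started at $z$ are analytic in $z$ and converge locally uniformly.
\end{proof}

We denote this solution by $w_{fp}(z)$ when $\mu=\mu_t$, and by $\widehat w(z)$ when $G_\mu=G_X$. As a limit of the iterates, $\widehat w(z)$ is jointly measurable in $(z,X)$.

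\subsection{Construction of the estimator}
For $z\in\C_{2\sqrt t}$, the estimator of $G_{\mu_0}(z)$ is
\begin{equation}\label{eq:Ghat}
\widehat G(z):=\frac{\widehat w(z)-z}t=G_X\big(\widehat w(z)\big).
\end{equation}
For any probability measure $\mu$, the function $-\frac1\pi\Im G_\mu(\cdot+i\gamma)$ is the convolution of $\mu$ with the Cauchy density $\gamma/(\pi(x^2+\gamma^2))$. Therefore
\begin{equation}\label{eq:cauchy}
\Big(-\frac1\pi\Im G_\mu(\cdot+i\gamma)\Big)^\star(\xi)=e^{-\gamma|\xi|}\int_\R e^{i\xi\lambda}\mu(\mathrm d\lambda),
\end{equation}
which motivates the following definition.

\begin{definition}[{\cite[Definition~2.9]{MNPRT}}]\label{def:est}
Let $\gamma>2\sqrt t$ and $h>0$. Let $K$ be a kernel with $|K^\star|\le C_K\mathbf 1_{[-1,1]}$, and put $K_h^\star(\xi)=K^\star(h\xi)$. The estimator $\widehat p_{0,h}$ is given by
\[
\widehat p_{0,h}^{\,\star}(\xi)=e^{\gamma|\xi|}K_h^\star(\xi)\,\widehat f^{\,\star}(\xi),\qquad
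\widehat f(x):=\frac{\gamma-\Im\widehat w(x+i\gamma)}{\pi t}=-\frac1\pi\Im\widehat G(x+i\gamma).
\]
\end{definition}

This makes sense because $\widehat f\in L^1\cap L^2$. Indeed, for $z=x+i\gamma$ we have $\Im\widehat w(z)\le\gamma$, and Lemma~\ref{lem:fixed} gives $|\widehat w(z)-\lambda|\ge|z-\lambda|/2$ for all real $\lambda$. So $0\le\pi\widehat f(x)=\Im\widehat w(z)\,S_X(\widehat w(z))\le4\gamma S_X(z)$, and \eqref{eq:S} applies.

\section{Study of the empirical subordination function}\label{sec:sub}

We first compare $\widehat G$ with $G_D$, and then draw the consequences for $\widehat w$.

\subsection{Fluctuations for a fixed initial condition}\label{sec:key}

\begin{proposition}\label{prop:key}
Let $D$ be any deterministic Hermitian matrix and $X=D+H$. For $z=x+iy$ with $y>2\sqrt t$,
\begin{equation}\label{eq:key}
\E\big|\widehat G(z)-G_D(z)\big|^2\le\frac{16\,t}{n^2y^2}\,\E\big[S_X(z)+S_D(z)\big].
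\end{equation}
In particular, by \eqref{eq:S} and Tonelli's theorem,
\begin{equation}\label{eq:key2}
\E\big|\widehat G(z)-G_D(z)\big|^2\le\frac{32\,t}{n^2y^4},\qquad
\E\int_\R\big|(\widehat G-G_D)(x+iy)\big|^2\dd x\le\frac{32\pi t}{n^2y^3}.
\end{equation}
\end{proposition}

The bounds in \eqref{eq:key2} do not depend on $D$. By conditioning, they also hold for any random $D$ independent of $H$.

\begin{proof}
Set
\[
Q=(z-D)^{-1},\qquad m=\tr Q=G_D(z),\qquad w=z+tm,\qquad R=(w-X)^{-1},\qquad\Delta=\tr R-m .
\]
Only $R$ and $\Delta$ are random. Since $|w-z|\le t/y\le y/4$, we have $\Im w\ge\frac34y$ and $|w-\lambda|\ge\frac34|z-\lambda|$ for all real $\lambda$. Hence, for every value of $H$,
\begin{equation}\label{eq:bounds}
\|Q\|_\op\le\frac1y,\qquad\|R\|_\op\le\frac4{3y},\qquad\tr(Q^*Q)=S_D(z),\qquad\tr(R^*R)\le\frac{16}9S_X(z).
\end{equation}

\noindent\textbf{Step 1:} We prove the identity
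\begin{equation}\label{eq:identity}
\E|\Delta|^2=t\,\E\big[|\Delta|^2\tr(QR)\big]+\frac t{n^2}\,\E\tr\big((R^*)^2RQ\big).
\end{equation}
The resolvent identity reads $R-Q=Q(H-tm)R$. Taking traces,
\begin{equation}\label{eq:resolvent}
\Delta=\tr(QHR)-tm\tr(QR).
\end{equation}
Write $H=\sum_\alpha g_\alpha B_\alpha$, with finitely many independent standard real Gaussian variables $g_\alpha$ and deterministic Hermitian matrices $B_\alpha$. By \eqref{eq:cov}, $\sum_\alpha(B_\alpha)_{kl}(B_\alpha)_{pq}=\frac tn\delta_{kq}\delta_{lp}$. Thus, for all matrices $M$ and $N$,
\begin{equation}\label{eq:contract}
\sum_\alpha B_\alpha MB_\alpha=t\,(\tr M)\,I,\qquad\sum_\alpha\tr(MB_\alpha)\tr(NB_\alpha)=\frac t{n^2}\tr(MN).
\end{equation}
Since $w$ does not depend on $H$, the derivatives with respect to $g_\alpha$ are
\[
\partial_\alpha R=RB_\alpha R,\qquad\partial_\alpha\overline\Delta=\tr\big((R^*)^2B_\alpha\big).
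\]
We apply the formula $\E[g_\alpha\Phi]=\E[\partial_\alpha\Phi]$ to $\Phi=\overline\Delta\tr(QB_\alpha R)$. This function is smooth, and it is bounded together with its first derivatives by \eqref{eq:bounds}. Summing over $\alpha$ and using \eqref{eq:contract}, we get
\begin{align*}
\E\big[\overline\Delta\tr(QHR)\big]
&=\sum_\alpha\E\Big[\overline\Delta\tr(QB_\alpha RB_\alpha R)+\tr\big((R^*)^2B_\alpha\big)\tr(RQB_\alpha)\Big]\\
&=t\,\E\big[\overline\Delta\,(\tr R)\tr(QR)\big]+\frac t{n^2}\,\E\tr\big((R^*)^2RQ\big).
\end{align*}
Subtract $tm\,\E[\overline\Delta\tr(QR)]$ from both sides. By \eqref{eq:resolvent} on the left and $\tr R-m=\Delta$ on the right, the result is \eqref{eq:identity}.

\medskip
\noindent\textbf{Step 2:} We bound $\E|\Delta|^2$. By \eqref{eq:bounds}, $t|\tr(QR)|\le4t/(3y^2)\le1/3$. By the Cauchy-Schwarz inequality and \eqref{eq:bounds},
\[
\big|\tr\big((R^*)^2RQ\big)\big|\le\|R\|_\op^2\sqrt{\tr(R^*R)\tr(Q^*Q)}\le\frac{64}{27y^2}\sqrt{S_X(z)S_D(z)}\le\frac{32}{27y^2}\big(S_X(z)+S_D(z)\big).
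\]
As $\Delta$ is bounded, the first term on the right of \eqref{eq:identity} can be absorbed into the left side. This leaves
\begin{equation}\label{eq:Delta}
\E|\Delta|^2\le\frac{16\,t}{9n^2y^2}\,\E\big[S_X(z)+S_D(z)\big].
\end{equation}

\noindent\textbf{Step 3:} We pass from $w$ to $\widehat w=\widehat w(z)$. By \eqref{eq:Ghat}, $\widehat w-w=t(\widehat G(z)-m)$. Since $\Im\widehat w\,\Im w\ge\frac38y^2\ge\frac32t$, \eqref{eq:lip} gives
\[
|\widehat G(z)-m|\le|G_X(\widehat w)-G_X(w)|+|\Delta|\le\frac23|\widehat G(z)-m|+|\Delta| .
\]
So $|\widehat G(z)-m|\le3|\Delta|$, and \eqref{eq:key} follows from \eqref{eq:Delta}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:consistency}}
This subsection is not used in Section~\ref{sec:mise}. Because the statement involves $\mu_t$, we need the classical equation for the free convolution with a semicircle law \cite{Pastur,Biane}: for every probability measure $\mu_0$ and every $u\in\C_0$,
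\[
G_{\mu_t}(u)=G_{\mu_0}\big(u-tG_{\mu_t}(u)\big).
\]
Taking $u=w_{fp}(z)$ and using \eqref{eq:wfp}, we find $w_{fp}(z)=z+tG_{\mu_0}(z)$. Hence
\begin{equation}\label{eq:split}
\widehat w-w_{fp}=t(\widehat G-G_D)+t(G_D-G_{\mu_0})\qquad\text{on }\C_{2\sqrt t}.
\end{equation}

Let $y=\Im z>2\sqrt t$. The variable $G_D(z)$ is an average of $n$ i.i.d.\ variables with mean $G_{\mu_0}(z)$ and modulus at most $1/y$. Together with \eqref{eq:key2}, this proves (ii):
\[
\E|\widehat w(z)-w_{fp}(z)|^2\le2t^2\Big(\frac{32\,t}{n^2y^4}+\frac1{ny^2}\Big)\le\frac{4t}{n^2}+\frac t{2n}.
\]

For (i), it suffices to treat one value $\gamma=2\sqrt t+\delta$ and then let $\delta\downarrow0$ along a sequence. The mean value inequality on discs of radius $\delta$ and \eqref{eq:key2} give
\[
\E\sup_{\C_\gamma}|\widehat G-G_D|^2\le\frac1{\pi\delta^2}\int_{2\sqrt t}^\infty\frac{32\pi t}{n^2y^3}\dd y=\frac4{\delta^2n^2}.
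\]
This is summable in $n$, so the supremum tends to $0$ almost surely. Next, let $F_n$ be the empirical distribution function of $d_1,\dots,d_n$, and $F$ the distribution function of $\mu_0$. For $z\in\C_\gamma$,
\[
|G_D(z)-G_{\mu_0}(z)|=\Big|\int_\R\frac{F_n(\lambda)-F(\lambda)}{(z-\lambda)^2}\dd\lambda\Big|\le\frac\pi\gamma\sup_\R|F_n-F| .
\]
The Dvoretzky-Kiefer-Wolfowitz inequality \cite{Massart} states that $\mathbb P(\sup|F_n-F|>\varepsilon)\le2e^{-2n\varepsilon^2}$ for all $\varepsilon>0$. By the Borel-Cantelli lemma, the second term of \eqref{eq:split} also tends to $0$ uniformly on $\C_\gamma$, almost surely. \qed

\section{Study of the integrated risk}\label{sec:mise}

\subsection{Theoretical results}
Parseval's identity bounds the mean integrated squared error by a variance term and a bias term:
\begin{equation}\label{eq:bv}
\mathrm{MISE}:=\E\|\widehat p_{0,h}-p_0\|^2\le\frac1\pi\E(\Sigma)+\frac1\pi\|(K_h^\star-1)p_0^\star\|^2,\qquad
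\Sigma:=\|\widehat p_{0,h}^{\,\star}-K_h^\star p_0^\star\|^2 .
\end{equation}
The following theorem contains \cite[Theorem~4.2]{MNPRT}, with $C_{var}=34\,C_K^2/\gamma$.

\begin{thm}\label{thm:variance}
For every probability density $p_0$ and all $n\ge1$, $h>0$ and $\gamma>2\sqrt t$,
\begin{equation}\label{eq:variance}
\E(\Sigma)\le C_K^2\Big(\frac4{nh}+\frac{128\,t}{\gamma^3}\,\frac{e^{2\gamma/h}}{n^2}\Big)\le\frac{34\,C_K^2}\gamma\,\frac{e^{2\gamma/h}}n .
\end{equation}
\end{thm}

For $a,r,L>0$, let $\mathcal S(a,r,L)$ be the class of densities with $\int|p_0^\star(\xi)|^2e^{2a|\xi|^r}\dd\xi\le L$. The rates in \cite{MNPRT} combine the variance bound with the bias bound
\begin{equation}\label{eq:bias}
\|(K_h^\star-1)p_0^\star\|^2\le C_B^2L\,e^{-2a/h^r},\qquad p_0\in\mathcal S(a,r,L).
\end{equation}
This is a condition on the kernel. For the kernel $K(x)=\sin(x)/(\pi x)$ used in \cite{MNPRT}, the left side equals $\int_{|\xi|>1/h}|p_0^\star(\xi)|^2\dd\xi$, so \eqref{eq:bias} holds with $C_B=1$.

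\begin{corollary}\label{cor:rates}
Let $p_0\in\mathcal S(a,r,L)$ and $\gamma>2\sqrt t$, and let $K$ satisfy \eqref{eq:bias}.\\
(i) If $h=h_n\to0$ is chosen so that
\begin{equation}\label{eq:balance}
h^{r-1}\exp\Big(\frac{2\gamma}h+\frac{2a}{h^r}\Big)\asymp n,
\end{equation}
then
\[
\mathrm{MISE}=\begin{cases}
O\big(n^{-a/(a+\gamma)}\big)&\text{if }r=1,\\
O\big(e^{-2a/h^r}\big)&\text{if }r<1,\\
O\big(e^{2\gamma/h}/n\big)&\text{if }r>1.
\end{cases}
\]
(ii) Fix $\theta\in(\frac12,1)$. With the bandwidths indicated,
\[
\mathrm{MISE}=\begin{cases}
O\big(n^{-2a/(a+\gamma)}+(\log n)/n\big)&\text{if }r=1,\quad h=(a+\gamma)/\log n,\\
O\big(\exp\{-2a(\theta\gamma^{-1}\log n)^r\}\big)&\text{if }r<1,\quad h=\gamma/(\theta\log n),\\
O\big((\log n)^{1/r}/n\big)&\text{if }r>1,\quad h=(2a/\log n)^{1/r}.
\end{cases}
\]
\end{corollary}

The proof is in the Appendix. Part (i) is \cite[Corollary~4.3]{MNPRT}. The formulas displayed there for $r\ne1$ are the ones above, with $h$ written out as Lacour's explicit solution \cite{Lacour} of \eqref{eq:balance}.

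\begin{remark}
Each rate in (ii) is of smaller order than the corresponding rate in (i). For $r\le1$, the rates in (i) are described as optimal in \cite{MNPRT}, by reference to lower bounds for i.i.d.\ observations with additive Cauchy noise. Those lower bounds therefore do not carry over to the matrix model. The reason appears in \eqref{eq:fourier} below: the factor $e^{\gamma|\xi|}$ amplifies only the error caused by $H$, which is of size $1/n$, and leaves the sampling error of size $1/\sqrt n$ untouched. We do not claim that the rates in (ii) are optimal.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:variance}}\label{sec:proof}
Let $f_D=-\frac1\pi\Im G_D(\cdot+i\gamma)$ and $\varphi_n(\xi)=\frac1n\sum_{j=1}^ne^{i\xi d_j}$. By \eqref{eq:cauchy}, $f_D^\star(\xi)=e^{-\gamma|\xi|}\varphi_n(\xi)$, so that
\begin{equation}\label{eq:fourier}
\widehat p_{0,h}^{\,\star}-K_h^\star p_0^\star=K_h^\star\,(\varphi_n-p_0^\star)+K_h^\star\,e^{\gamma|\cdot|}\,(\widehat f-f_D)^\star .
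\end{equation}
Since $|K_h^\star|\le C_K\mathbf 1_{[-1/h,1/h]}$,
\[
\E(\Sigma)\le2C_K^2\int_{-1/h}^{1/h}\E|\varphi_n(\xi)-p_0^\star(\xi)|^2\dd\xi+2C_K^2\,e^{2\gamma/h}\,\E\|(\widehat f-f_D)^\star\|^2 .
\]
The integrand is at most $1/n$, because $\varphi_n(\xi)$ is an average of $n$ i.i.d.\ variables with modulus one and mean $p_0^\star(\xi)$. For the last term, Parseval's identity and \eqref{eq:key2} give
\[
\E\|(\widehat f-f_D)^\star\|^2=2\pi\,\E\|\widehat f-f_D\|^2\le\frac2\pi\,\E\int_\R\big|(\widehat G-G_D)(x+i\gamma)\big|^2\dd x\le\frac{64\,t}{\gamma^3n^2}.
\]
This proves the first inequality in \eqref{eq:variance}. The second follows from $4/h\le(2/\gamma)e^{2\gamma/h}$ and $128\,t/\gamma^3\le32/\gamma$. \qed

\appendix
\section{Proof of Corollary~\ref{cor:rates}}
(i) By \eqref{eq:bv}, \eqref{eq:bias} and the second bound in \eqref{eq:variance},
\[
\mathrm{MISE}=O\big(e^{-2a/h^r}+e^{2\gamma/h}/n\big).
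\]
Condition \eqref{eq:balance} says that $e^{2\gamma/h}/n\asymp h^{1-r}e^{-2a/h^r}$. As $h\to0$, the first term dominates when $r<1$ and the second when $r>1$. When $r=1$, we have $e^{2(a+\gamma)/h}\asymp n$, and both terms are of order $n^{-a/(a+\gamma)}$.

\medskip
\noindent(ii) The first bound in \eqref{eq:variance} gives instead
\[
\mathrm{MISE}=O\Big(e^{-2a/h^r}+\frac1{nh}+\frac{e^{2\gamma/h}}{n^2}\Big).
\]

\noindent\textbf{Case $r=1$.} The first and third terms equal $n^{-2a/(a+\gamma)}$, and the second is $O((\log n)/n)$.

\smallskip
\noindent\textbf{Case $r<1$.} The first term is the stated rate, which is $n^{-o(1)}$. The other two are $O((\log n)/n)$ and $n^{2\theta-2}$, and are negligible in comparison.

\smallskip
\noindent\textbf{Case $r>1$.} The three terms are $1/n$, $O((\log n)^{1/r}/n)$ and $n^{-2+o(1)}$. \qed

\end{document}
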